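\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QI}{\mathcal{QI}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\mf}{\mathfrak}
\newcommand{\hd}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\st}[2]{\bigskip\noindent\textbf{#1} \emph{#2}\bigskip}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Polycyclic groups with small quasi-isometry groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the quasi-isometry group of a polycyclic group is either infinite dimensional, or is the automorphism group of a solvable Lie group. Apart from one case, which is conjecturally empty, we show that a linear equation decides between the two alternatives. This addresses the flexibility problem of Farb--Mosher for polycyclic groups.

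We also give a finite test that guarantees the second alternative, and we show by example that no system of polynomial equations and inequalities can characterize it.
\end{abstract}

Let $\Gamma$ be an infinite, virtually polycyclic group. Then $\Gamma$ is quasi-isometric to a simply connected, unimodular Lie group $G$ whose adjoint representation is triangular over $\R$. We call $G$ a \emph{model} for $\Gamma$. Automorphisms of $G$ are quasi-isometries, so there is a homomorphism
$$\Aut(G)\longrightarrow \QI(G)\cong\QI(\Gamma)$$

If $G$ has a nontrivial center, then we can slide $G$ along its center by any function with small Lipschitz constant, and $\QI(\Gamma)$ contains families with arbitrarily many parameters (Lemma 2.1(a)). \emph{From now on we assume that the center of $G$ is trivial.} We will see that the above homomorphism is then injective, and that $\QI(\Gamma)$ acts faithfully on the Euclidean space $G/C$, where $C$ is a Cartan subgroup. We give $\QI(\Gamma)$ the compact-open topology from this action, and dimension means covering dimension.

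\st{Theorem A.}{Either $\QI(\Gamma)$ is infinite dimensional, or $\QI(\Gamma)=\Aut(G)$.}

In particular, a finite-dimensional quasi-isometry group of a polycyclic group is a real algebraic group that can be read off from the Lie algebra $\mf g$.

\hd{Deciding between the alternatives.} Let $\mf a$ be an abelian ideal of $\mf g$. A \emph{shear field} is a continuous map $v:G\to\mf a$ such that
$$v(gs)-\Ad(s^{-1})v(g)$$
is bounded as $g$ ranges over $G$ and $s$ over the unit ball. We write $H^1_\infty(G,\mf a)$ for the vector space of shear fields modulo bounded maps.

A Carnot group is \emph{rigid} if its contact vector fields form a finite-dimensional space \cite{OW}. Call it \emph{wild} if it is rigid and has a bilipschitz homeomorphism that is not smooth. The regularity conjecture for Carnot groups (Conjecture 1.1 of \cite{KMX2}) implies that there are no wild groups.

\st{Theorem B.}{If $H^1_\infty(G,\mf a)$ is infinite dimensional for some abelian ideal $\mf a$, then so is $\QI(\Gamma)$. The converse holds unless $G$ has a normal subgroup $\R^k\times L$ with $L$ wild.}

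We do not remove the exception in Theorem B. None of our other theorems is subject to it.

\hd{A finite test.} Let $\mf n$ be the nilradical of $\mf g$, and let $\mf g=\mf c\oplus\bigoplus_\alpha\mf g_\alpha$ be the decomposition into generalized root spaces for the Cartan subalgebra $\mf c$. For a ray $\chi=\R_{>0}\alpha$ through a root, let $\mf n_\chi$ be the sum of the $\mf g_\beta$ with $\beta\in\chi$. Let $\mf p_\chi$ be the ideal generated by $\mf c\cap\mf n$ and the $\mf g_\beta$ with $\beta\notin\chi$.

\st{Theorem C.}{Suppose that for each $\chi$, either $\mf n_\chi\subseteq\mf p_\chi$, or no nonzero element of $\mf n_\chi$ centralizes $\mf p_\chi$. Then $\QI(\Gamma)=\Aut(G)$.}

No test by polynomial equations and inequalities in the structure constants can be both necessary and sufficient. This follows from

\st{Theorem D.}{There are polycyclic groups $\Gamma_\gamma$ for $\gamma\in\mathbb Q$, whose models have structure constants that are polynomial in $\gamma$, such that $\QI(\Gamma_\gamma)$ is infinite dimensional if and only if $\gamma$ is an odd integer.}

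\hd{Earlier work.} Farb--Mosher asked which finitely-generated solvable groups have an infinite-dimensional quasi-isometry group (Problem 4 of \cite{FM1}). Wortman showed that $\mathbf{B_n}(\Z[1/p])$ does not when $n\geq3$, where $\mathbf{B_n}\leq\mathbf{SL_n}$ is the upper-triangular subgroup \cite{Wo}. His examples are not polycyclic. He proposed $\mathbf{B_n}(\Z[\sqrt2])$ as a polycyclic example, and conjectured a formula for its quasi-isometry group. That formula is a special case of Theorem C; see 4.1.

The quasi-isometries of Sol were determined by Eskin--Fisher--Whyte \cite{EFW}, and those of nondegenerate, split, abelian-by-abelian groups by Peng \cite{Pe}. In both cases the answer is in terms of bilipschitz maps of boundaries. For nonabelian boundaries, such maps are studied in \cite{Pa}, \cite{KMX2}, and \cite{DFX}.

We will rely on the following theorem, called ``uniform bounded height'' in the recent preprint \cite{OAI}. Let $N$ be the nilradical of $G$, and let $h:G\to E=G/N$ be the quotient onto the vector space of \emph{heights}.

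\st{Theorem E. (OpenAI)}{There is a finite subgroup $\mathcal A\leq \mathrm{GL}(E)$ with the following property. For each quasi-isometry $\Phi$ of $G$, there is an $A_\Phi\in\mathcal A$ such that $h(\Phi(g))-h(\Phi(1))-A_\Phi h(g)$ is bounded in terms of $G$ and the quasi-isometry constants of $\Phi$.}

\hd{The idea of the proof.} After Theorem E, one faces a nonlinear, overdetermined system of conditions on maps that need not be differentiable. We do not try to solve this system. Instead, among the quasi-isometries outside $\Aut(G)$, we choose one that commutes with a largest possible normal subgroup of $G$. Maximality lets us take repeated commutators with translations without ever falling into $\Aut(G)$. Each commutator moves points less than the last. Eventually we reach a map that moves points along a normal subgroup that is either abelian, where the system is linear, or is the product of an abelian group and an irreducible Carnot group.

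\hd{Notation.} Gothic letters denote Lie algebras. We write $g\approx g'$ if the distance between $g$ and $g'$ is bounded independently of the points under discussion.

\hd{Outline of paper.} Section 1 constructs the action of $\QI(G)$ on $G/C$. Section 2 builds quasi-isometries from shear fields. Section 3 analyzes an arbitrary quasi-isometry and proves Theorems A, B, and C. Section 4 contains the examples.

\section*{1. The space of flats}

We use some standard facts about triangular groups. The exponential map is a diffeomorphism, and connected Lie subgroups are closed. A faithful triangular representation is a closed embedding. We have $G=NC$, and the roots are linear forms on $E$. We write $\alpha(g)$ for $\alpha(h(g))$. For $c\in C$, the operator $\Ad(c)$ acts on $\mf g_\alpha$ as $e^{\alpha(c)}$ times a unipotent operator whose norm is at most polynomial in the length of $c$ in $C$.

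The action of $\mf c$ on $\bigoplus\mf g_\alpha$ is faithful. Indeed, a nonzero kernel would meet the center of $\mf c$, and so would contain a nonzero central element of $\mf g$.

Two elementary principles will be used often.
\begin{quote}
(P1) If $P\leq N$ is connected, then $N/P$ is a Euclidean space on which $N$ acts polynomially. Thus, a bounded orbit in $N/P$ of a connected subgroup of $N$ is a point.

(P2) A linear combination of functions $t^ke^{\mu t}$, with $\mu$ real, is constant if it is bounded on $\R$. Thus, if matrices $T,T'$ have real eigenvalues and $e^{-tT'}e^{tT}$ is bounded, then $T=T'$.
\end{quote}
Applying (P2) in the adjoint representation shows that $\Aut(G)\to\QI(G)$ is injective. Left translation by $g$ is equivalent to conjugation by $g$, so we have
$$G\leq\Aut(G)\leq\QI(G)$$

\subsection*{1.1 Quasi-isometries permute flats}

The material here adapts the boundary maps of \cite{FM2}, \cite{EFW}, and \cite{Pe}.

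Call a left coset of $C$ a \emph{flat}, and let $X=G/C$. Call $a\in E$ \emph{regular} if no root vanishes on it. In that case, let $\mf n_a^\pm$ be the sum of the $\mf g_\alpha$ with $\pm\alpha(a)>0$, and let $P_a=CN_a^+$. The map $(y^-,y^+)\mapsto\exp(y^-)\exp(y^+)C$ identifies $X$ with $\mf n_a^-\oplus\mf n_a^+$, and it identifies $G/P_a$ with $\mf n_a^-$. In these coordinates $C$ acts by $\Ad$, and a flat at distance $r$ from $1$ has coordinates of size at most $e^{O(r+1)}$. A set of flats is bounded in $X$ if and only if they all meet some fixed ball in $G$.

An \emph{$a$-path} is a map $p:\Z\to G$ with bounded steps such that $h(p(t))=h(p(0))+ta+O(1)$.

\st{Lemma 1.1(a).}{Let $a$ be regular.\\
(i) Every $a$-path stays within a distance of some flat that depends only on $a$ and the constants of the path.\\
(ii) Let $p$ be an $a$-path in a flat $x$. If a flat $x'$ has the same image as $x$ in $G/P_a$, then $d(p(t),x')\to0$ as $t\to+\infty$. Conversely, the images agree if $d(p(t),x')=o(t)$ as $t\to+\infty$.\\
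(iii) Let $K\leq N$ be connected and normal in $G$. With $p$ as in (ii), if $d(p(t),x'K)=o(|t|)$ as $t\to\pm\infty$, then $xK=x'K$.}

\pf Choose connected normal subgroups $N=N_0>N_1>\cdots>1$ of $G$ with one-dimensional quotients. For (i), it suffices to show that an $a$-path in $CN_i$ stays near a coset of $CN_{i+1}$. If these two groups differ, then $CN_i/CN_{i+1}$ is a line on which $g\in CN_i$ acts affinely with slope $e^{\beta(g)}$, for some root $\beta$. The points $y_t=p(t)\cdot0$ satisfy $|y_{t+1}-y_t|=O(e^{\beta(p(t))})$. Summing a geometric series, we find a point $y$ with $|y_t-y|=O(e^{\beta(p(t))})$ for all $t$. So $p(t)^{-1}y$ is bounded, as required.

For (ii), translate so that $x=C$, and let $x'=(y^-,y^+)$. The flat $p(t)^{-1}x'$ has coordinates $\Ad(p(t))^{-1}y^\pm$. As $t\to+\infty$, the positive coordinate tends to $0$, and the negative coordinate grows exponentially unless $y^-=0$. The same computation in $G/K$, made in both time directions, gives (iii). \epf

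Let $\QI_0\leq\QI(G)$ be the normal subgroup on which $A_\Phi=1$. Its elements change heights by a bounded amount.

\st{Lemma 1.1(b).}{There is an action $\Phi\mapsto\Phi_*$ of $\QI(G)$ on $X$ by homeomorphisms such that:\\
(i) $\Phi$ maps each flat $x$ to within a bounded distance of $\Phi_*x$;\\
(ii) if $\Phi_*=\Phi'_*$, then $\Phi\approx\Phi'$;\\
(iii) $\QI_0$ permutes the fibers of $X\to G/P_a$ for each regular $a$.\\
The bounds in (i) and (ii) depend only on quasi-isometry constants. Moreover:\\
(iv) Suppose $\Phi_k,\Phi'_k$ are quasi-isometries with common constants that move $1$ a bounded amount, and that $\Phi_k\approx\Phi_k'$ on balls that exhaust $G$. If $x_k$ and $x_k'$ converge to the same flat, then $\Phi_{k*}x_k-\Phi'_{k*}x'_k\to0$.}

\pf Choose $a\in\mf c$ such that the $\mathcal A$-orbit of its height is regular. For $g\in x$, Theorem E and Lemma 1.1(a) show that $t\mapsto\Phi(ge^{ta})$ stays uniformly near a unique flat. Since $C$ is nilpotent, $d(ge^{ta},gce^{ta})=o(|t|)$ for $c\in C$. Hence, this flat does not depend on $g\in x$. We name it $\Phi_*x$. This proves (i), and uniqueness shows that we have an action. Part (iii) follows from Lemma 1.1(a)(ii).

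For (iv), write $x_k=g_kC$ and $x'_k=g_k'C$, where $g_k$ and $g_k'$ have a common limit. After passing to a subsequence, $\Phi_{k*}x_k$ and $\Phi'_{k*}x'_k$ converge, and the paths $\Phi_k(g_ke^{ta})$ converge pointwise. The limiting path stays near both limiting flats, so these flats are equal. In particular, each $\Phi_*$ is continuous.

For (ii), we may assume that $\Phi'$ is the identity. After conjugating by a translation, it is enough to bound $\Phi(1)$. We have $\Phi(1)\approx c$ for some $c\in C$. A flat passes near $1$ if and only if it passes near $\Phi(1)$. Therefore, $\Ad(c)^{\pm1}$ is bounded on $\bigoplus\mf g_\alpha$. This representation of $C$ is a closed embedding, so $c$ is bounded. \epf

\subsection*{1.2 Recognizing automorphisms}

Suppose that $K\leq N$ is connected and normal in $G$, and that $\sigma(k)=\Phi k\Phi^{-1}$ lies in $N$ for all $k\in K$. Then $\sigma$ has a closed graph, so it is a homomorphism of Lie groups. By Lemma 1.1(b)(ii), we have $\Phi(kg)\approx\sigma(k)\Phi(g)$. Taking $k=gmg^{-1}$ with $m$ in the unit ball of $K$, we see that
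\begin{equation}
\Ad(\Phi(g))^{-1}\circ\sigma\circ\Ad(g):\mf k\to\mf g\quad\text{is bounded for }g\in G.
\end{equation}

\st{Lemma 1.2(a).}{If $n\in N$ and $\beta=\Phi n\Phi^{-1}$ lies in $\Aut(G)$, then $\beta\in N$.}

\pf By Theorem E, $\Phi$ induces a quasi-isometry of $N$ with its intrinsic metric. Translation by $n$ displaces points of $N$ sublinearly, and hence so does $\beta$. Thus, $\beta$ acts trivially on $N/[N,N]$. It also acts trivially on $E$, so it is unipotent.

The powers $\beta^k$ are represented by the quasi-isometries $\Phi n^k\Phi^{-1}$, which have common constants and send $1$ to a bounded height. So there are $n_k\in N$ such that $\beta_k=n_k\beta^k$ fixes the flat $C$, and such that the $\beta_k$ have representatives with common constants that move $1$ a bounded amount.

Cartan subgroups are conjugate, so an automorphism that fixes the flat $C$ preserves the subgroup $C$ and permutes the root spaces. By Lemma 1.1(b)(i), the $\beta_k^{\pm1}$ are bounded on the root spaces. Then they are bounded on $\mf c$ too, since $\mf c$ acts faithfully on $\bigoplus\mf g_\alpha$.

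Thus, the image of $\beta$ in the linear algebraic quotient of $\Aut(G)$ by $\Ad(N)$ is a unipotent element with bounded powers. It is therefore trivial. \epf

\st{Lemma 1.2(b).}{If $\Phi\in\QI(G)$ normalizes $N$, then $\Phi\in\Aut(G)$.}

\pf First suppose that $\Theta\in\QI(G)$ centralizes $N$. The kernel of the action of $G$ on $\mf n$ is the center $Z(N)$. So by (1), applied to $\Theta^{\pm1}$, the point $\Theta(g)$ stays near $gZ(N)$. Lemma 1.1(a)(iii) gives $\Theta_*C=zC$ for some $z\in Z(N)$. Since $N$ is transitive on $X$, we have $\Theta=z$.

Now let $\sigma\in\Aut(N)$ be conjugation by $\Phi$, and let $\rho$ be the natural map from $E$ to the linear group $\operatorname{Out}(N)$. By (1), applied to $\Phi^{\pm1}$, the curve $\rho(-tA_\Phi a)\sigma\rho(ta)\sigma^{-1}$ is bounded for each $a\in E$. It is constant by (P2). So for each $g\in G$, there is a $g'\in G$ such that $g'\Phi g\Phi^{-1}$ centralizes $N$. By the first paragraph, $\Phi g\Phi^{-1}\in G$.

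Thus, conjugation by $\Phi$ is an automorphism $\beta$ of $G$, and $\Phi(g)\approx\beta(g)\Phi(1)$ by Lemma 1.1(b)(ii). \epf

\section*{2. Quasi-isometries from shear fields}

For a smooth map $v:G\to\mf a$ and a left-invariant field $T\in\mf g$, put
$$\nabla_Tv=Tv+[T,v]$$
If $\nabla v$ is bounded, then $v$ is a shear field. Conversely, a shear field $v$ is a bounded distance from $g\mapsto\int\Ad(s)v(gs)\varphi(s)\,ds$, where $\varphi$ is a bump function of integral $1$. The latter map is smooth, and its derivative $\nabla$ is bounded.

\subsection*{2.1 Shearing the model}

\st{Lemma 2.1(a).}{If $\dim H^1_\infty(G,\mf a)\geq k$, then $\QI(G)$ contains a $k$-dimensional cell.}

\pf Choose a $k$-dimensional space of smooth maps $v$, with $\nabla v$ bounded, that injects into $H^1_\infty(G,\mf a)$. Let $\Phi_v(g)=g\exp v(g)$. Because $\mf a$ is an abelian ideal, the derivative of $\Phi_v$ in a left-invariant frame is $1+\nabla v$. For $v$ in a small ball, $\Phi_v$ is then a uniformly bilipschitz local diffeomorphism of a complete, simply connected manifold. So it is a bilipschitz diffeomorphism.

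We have $\Phi_v\approx\Phi_{v'}$ only if $v-v'$ is bounded. Finally, $v\mapsto(\Phi_v)_*$ is continuous by Lemma 1.1(b)(iv). \epf

Only the last sentence used that $G$ has trivial center. For a central ideal $\mf a$, every Lipschitz map $G\to\mf a$ is a shear field. This justifies the remark made before Theorem A.

\subsection*{2.2 Heisenberg ideals}

The fields below are modelled on the familiar shears of Heisenberg and filiform groups; compare \cite{Xi}. For an ideal $\mf m$, we write $\mf m_\beta=\mf m\cap\mf g_\beta$. We order each ray $\chi$ in the natural way.

\st{Lemma 2.2(a).}{Let $\mf m\subseteq\mf n_\chi$ be an ideal of $\mf g$ that centralizes $\mf p_\chi$. Suppose, for some $\lambda\in\chi$, that $[\mf m_\lambda,\mf m_\lambda]$ is a line $\R w$, and that this line is the sum of the $\mf m_\beta$ with $\beta>\lambda$. Then some $H^1_\infty(G,\mf a)$ is infinite dimensional.}

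\pf The vector $w$ is central in $\mf n$. For $y\in\mf m_\lambda$ and $T\in\mf n$, we have $[T,y]=\ell_y(T)w$, where $\ell_y$ is a character of $\mf n$ that vanishes on $\mf p_\chi$. Let $y\in\mf m_\lambda$ be an eigenvector for $C$. Then $\mf a=\R y\oplus\R w$ is an abelian ideal.

If $\ell_y\neq0$, let $\ell=\ell_y$. Otherwise, let $\ell$ be an eigenvector for $C$ in the nonzero space $\{\ell_{y'}\mid y'\in\mf m_\lambda\}$. In either case, $\ell\circ\Ad(c)=e^{\lambda(c)}\ell$. Define $\xi:G\to\R$ by $\xi(nc)=\ell(\log n)$. Then $T\xi=e^{\lambda(g)}\ell(T)$ for $T\in\mf n$, and $T\xi=0$ for $T\in\mf c$.

For $\varphi\in C_c^\infty(\R)$, put
$$v(g)=e^{-\lambda(g)}\varphi'(\xi(g))\,y-e^{-2\lambda(g)}\varphi(\xi(g))\,w$$
omitting the second term if $\ell_y=0$. Then $\nabla_Tv=\ell(T)\varphi''(\xi)y$ for $T\in\mf n$, and $\nabla_Tv=0$ for $T\in\mf c$. So $v$ is a shear field, and it is unbounded unless $\varphi=0$. \epf

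\section*{3. Shear fields from quasi-isometries}

Call an element of $\QI(G)$ \emph{exotic} if it is not in $\Aut(G)$. Until 3.5, we suppose that there is an exotic element $\Phi_0$, and we let
$$\mathcal S=\langle\, G,\ \Phi_0G\Phi_0^{-1}\,\rangle\leq\QI_0$$
By Lemmas 1.2(a) and 1.2(b), $\mathcal S$ contains an exotic element.

Consider the connected subgroups of $N$ that are normal in $G$ and are centralized by some exotic element of $\mathcal S$. We fix one of largest dimension and name it $K$. By Lemma 1.2(b), $K\neq N$.

\subsection*{3.1 Taking commutators}

Call $Z\in\mf n-\mf k$ \emph{minimal of weight $\alpha$} if $\Ad(g)Z\equiv e^{\alpha(g)}Z$ modulo $\mf k$ for all $g\in G$. Here $\alpha$ is a root or is zero. Any ideal of $\mf g$ that is contained in $\mf n$ but not in $\mf k$ contains a minimal vector.

We write $[\Phi,z]=\Phi^{-1}z^{-1}\Phi z$. If $\Phi$ centralizes $K$ and $z\in G$, then $[\Phi,z]$ centralizes $K$.

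\st{Lemma 3.1(a).}{Suppose that $\Phi\in\mathcal S$ is exotic and centralizes $K$, and that $Z$ is minimal. Then $[\Phi,z]$ is exotic for some $z\in\exp(\R Z)$.}

\pf Suppose not, and replace $\Phi$ by its inverse. By Lemma 1.2(a), conjugation by $\Phi$ defines an embedding $\sigma$ of $K\exp(\R Z)$ into $N$. Let $K'$ be its image, and let $Z'=\sigma Z$.

By (1), $e^{\alpha(g)}\Ad(\Phi(g))^{-1}Z'$ is bounded modulo $\mf k$. Since $\Phi$ is coarsely onto and changes heights by a bounded amount, $e^{\alpha(g)}\Ad(g)^{-1}Z'$ is also bounded modulo $\mf k$. It is constant modulo $\mf k$ by (P2). Hence, $K'$ is normal in $G$.

Consider the unipotent subgroups $U=\sigma\Ad(N)\sigma^{-1}$ and $U'=\Ad(N)$ of $\mathrm{SL}(\mf k')$. By (1), we have $U\subseteq U'B$ for a compact set $B$. By Chevalley's theorem, $U'$ is the stabilizer of a vector in some representation of $\mathrm{SL}(\mf k')$. The $U$-orbit of this vector is bounded, so it is a point. That is, $U\leq U'$.

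Thus, for each $n\in N$ there is an $n'\in N$ such that $n'\Phi n\Phi^{-1}$ centralizes $K'$. This element is not exotic, because $\dim K'>\dim K$. By Lemma 1.2(a), $\Phi$ normalizes $N$. This contradicts Lemma 1.2(b). \epf

Let $J$ be a normal subgroup of $G$. Say that $\Phi$ is \emph{$\alpha$-bounded modulo $J$} if $d(\Phi(g),gJ)$ is bounded on the set where $\alpha(g)\geq0$. It is then bounded on every set $\alpha(g)\geq-r$. If $J=1$, we say that $\Phi$ is \emph{$\alpha$-bounded}. The $\alpha$-bounded elements form a normal subgroup of $\QI_0$.

\st{Lemma 3.1(b).}{For some root $\alpha$, there is an exotic, $\alpha$-bounded element of $\mathcal S$ that centralizes $K$.}

\pf Fix a minimal vector $Z$, of weight $\alpha$. If $z=\exp(tZ)$, then
$$zg=k\,g\,z_g$$
where $k\in K$ and $z_g=\exp(te^{-\alpha(g)}Z)$. Note that $z_g$ is bounded when $\alpha(g)$ is bounded below.

Suppose that $\Phi\in\mathcal S$ centralizes $K$. For $\alpha(g)\geq0$, both $\Phi(zg)$ and $z\Phi(g)$ stay near $\Phi(g)K$. So $[\Phi,z](g)\approx g\,k(g)$ for some $k(g)\in K$. By (1), $\Ad(k(g))^{-1}$ is bounded on $\mf k$. Hence, $[\Phi,z]$ is $\alpha$-bounded modulo the center $Z(K)$.

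Suppose in addition that $\Phi$ is $\alpha$-bounded modulo $J$, where $J\leq Z(K)$ is nontrivial, connected, and normal in $G$. Since $\mf k$ centralizes $\mf j$, the space $\mf j'=[Z,\mf j]$ is an ideal of $\mf g$. It is properly contained in $\mf j$, since $\operatorname{ad}Z$ is nilpotent. For $\alpha(g)\geq0$, write $\Phi(g)\approx gj$ with $j\in J$. Then
$$\Phi(zg)\approx k\Phi(g)\approx kgj\qquad\text{and}\qquad z\Phi(g)\approx kgz_gj\approx kg\,(z_gjz_g^{-1})$$
As $z_gjz_g^{-1}\in jJ'$, it follows that $[\Phi,z]$ is $\alpha$-bounded modulo $J'$.

Begin with an exotic element that centralizes $K$, and take commutators repeatedly, using Lemma 3.1(a) to keep them exotic. After finitely many steps we reach an $\alpha$-bounded element. If $\alpha$ were zero, then this element would be trivial. \epf

\subsection*{3.2 The displacement of flats}

We will need a form of the Mautner phenomenon.

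\st{Lemma 3.2(a).}{Let $f$ be a bounded map from $N$ to a metric space. Suppose that $\omega(n)=\sup_g d(f(gn),f(g))$ tends to $0$ as $n\to1$. If $f$ is invariant under right multiplication by a connected subgroup, then it is invariant under the normal closure of that subgroup.}

\pf Let $P$ be the identity component of the group $\omega^{-1}(0)$. Then $\omega$ is a continuous, $P$-invariant function on $N/P$ with an isolated zero at the base point. It is bounded away from zero on a small sphere about that point. So the $P$-orbits of points close to the base point remain inside the sphere. By (P1), $P$ fixes an open subset of $N/P$. Hence, $P$ is normal. \epf

Let $\Psi$ and $\alpha$ be as in Lemma 3.1(b), and let $\chi=\R_{>0}\alpha$.

\st{Lemma 3.2(b).}{There is a continuous map $u:G\to N_\chi$ such that
$$\Psi_*(gC)=g\,u(g)\,C$$
It is bounded on the set $\alpha(g)\geq0$, and $u(gc)=c^{-1}u(g)c$ for $c\in C$. Furthermore, $P_\chi\leq K$.}

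\pf If $a$ is regular and $\alpha(a)>0$, then $\Psi$ moves the forward half of any $a$-path a bounded distance. So by Lemma 1.1(a)(ii), $\Psi$ acts trivially on $G/P_a$. The intersection of these groups $P_a$ is $N_\chi C$. This defines $u$ uniquely. Continuity and equivariance follow, and boundedness holds because $\Psi_*(gC)$ passes near $\Psi(g)$.

Next let $a$ be regular with $\alpha(a)<0$, so that $N_\chi$ embeds in $G/P_a$. For $g\in N$ and $p\in N\cap P_a$, Lemma 1.1(b)(iii) gives
$$u(gp)P_a=p^{-1}u(g)P_a$$
The left side is bounded, so (P1) shows that $u(gp)=u(g)$. As $a$ varies, the algebras $\mf n\cap\mf p_a$ include $\mf c\cap\mf n$ and every $\mf g_\beta$ with $\beta\notin\chi$.

Lemma 1.1(b)(iv), applied to the conjugates of $\Psi$ by $N$, shows that $u|_N$ satisfies the hypothesis of Lemma 3.2(a). Hence, $u|_N$ is constant on the cosets of the normal subgroup $P_\chi$. This says that $\Psi$ centralizes $P_\chi$. By the maximality of $K$, we have $P_\chi\leq K$. \epf

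Because $\Psi$ changes heights by a bounded amount, there are elements $c(g)\in C\cap N$ such that
\begin{equation}
\Psi(g)\approx g\,u(g)\,c(g)\quad\text{for all }g\in G.
\end{equation}
Let $M=M(\Psi)$ be the smallest connected Lie subgroup of $N_\chi$ that contains $u(G)$. It is nontrivial and is normalized by $C$.

\st{Lemma 3.2(c).}{The group $M$ centralizes $K$ and is normal in $G$.}

\pf Fix $g\in G$ and $a\in\mf c$ with $\alpha(a)<0$. Put $g_t=ge^{ta}$, $u_t=u(g_t)$, and $c_t=c(g_t)$. By (2), $\Psi(g_t)\approx gu(g)e^{ta}c_t$. This path has bounded steps, so $c_t$ has length $O(t)$ in $C$, and $\Ad(c_t)$ grows at most polynomially.

On the other hand, $u_t=e^{-ta}u(g)e^{ta}$. If $F$ is a polynomial on $N_\chi$, then $F(u_t)-F(1)$ is a combination of functions $t^ke^{\mu t}$ with $\mu>0$. Therefore:
\begin{quote}
$(*)$ If $F(u_t)$ grows at most polynomially as $t\to+\infty$, then $F(u(g))=F(1)$.
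\end{quote}

By (1), $\Ad(u_tc_t)^{-1}$ is bounded on $\mf k$. So $\Ad(u_t)^{-1}$ grows at most polynomially on $\mf k$, and $u(g)$ centralizes $K$ by $(*)$.

Fix $n\in N_\chi$. The flat $g_tnC$ passes near $g_t$, so its image $g_tn\,u(g_tn)C$ passes near $g_tu_tc_t$. Thus, $u_t^{-1}n\,u(g_tn)\in c_tBc_t^{-1}$ for a fixed compact set $B\subseteq N_\chi$. So the point $u_t^{-1}nM\in N_\chi/M$ grows at most polynomially, and $(*)$ gives $u(g)^{-1}nM=nM$. It follows that $N_\chi$ normalizes $M$. So do $C$ and $P_\chi$, and these three groups generate $G$. \epf

Among the elements $\Psi$ that satisfy Lemma 3.1(b), we now choose one for which $\dim M(\Psi)$ is least.

\subsection*{3.3 Abelian displacement}

\st{Lemma 3.3(a).}{Suppose that $M$ is abelian. Then there is an abelian ideal $\mf a=\mf m\oplus\mf c_1$, with $\mf c_1\subseteq\mf c\cap\mf n$, and a shear field $v:G\to\mf a$ whose $\mf m$-component is $\log u$. The space $H^1_\infty(G,\mf a)$ is infinite dimensional.}

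\pf Let $\mf c_1$ be the kernel of the action of $\mf c\cap\mf n$ on $(\bigoplus\mf g_\beta)/\mf m$. It centralizes $\mf m$, since it lies in $\mf p_\chi$. So $[\mf c_1,\mf c_1]$ kills every root space and is zero. Thus, $\mf a$ is an abelian ideal.

The map $\Psi_*$ acts trivially on $M\backslash X$, and it takes flats near $g$ to flats near $gu(g)c(g)$. Hence, $c(g)^{-1}$ takes the unit ball of $M\backslash X$ into a fixed bounded set. That is, $\Ad(c(g))^{-1}$ is bounded on $(\bigoplus\mf g_\beta)/\mf m$. We may therefore assume that $c(g)\in C_1$.

Now (2) reads $\Psi(g)\approx g\exp v(g)$, where $v=\log u+\log c$. We have
$$\big(g\exp v(g)\big)^{-1}\big(gs\exp v(gs)\big)=s\exp\big(v(gs)-\Ad(s^{-1})v(g)\big)$$
and the left side is bounded when $s$ is. Using a partition of unity, we can change the $\mf c_1$-component of $v$ by a bounded amount to make it continuous. Then $v$ is a shear field.

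The left translates of $v$ are also shear fields. If a linear combination of them is bounded, then its $\mf m$-component vanishes, since this component is $C$-equivariant. So it remains to show that the translates of $\log u$ span an infinite-dimensional space.

Suppose they do not. By Lie's theorem, $N_\chi\leq[G,G]$ acts unipotently on their span. It also preserves the norm given by the supremum over $N$, so it acts trivially. Then $\Psi$ centralizes $N_\chi P_\chi=N$, contradicting Lemma 1.2(b). \epf

\subsection*{3.4 Nonabelian displacement}

Suppose now that $M$ is not abelian. Then $M\not\leq K$, by Lemma 3.2(c). Let $\lambda\in\chi$ be least such that $\mf m_\lambda\not\subseteq\mf k$, and put
$$\mf z=\mf k\cap\bigoplus_{\beta\leq\lambda}\mf m_\beta\qquad\text{and}\qquad M'=M/\exp\mf z$$
Note that $\mf z$ is central in $\mf m$ and is invariant under $C$.

If $b\in\mf c$ and $\alpha(b)=0$, then $u(ge^{tb})=e^{-tb}u(g)e^{tb}$ is a bounded polynomial in $t$. So $b$ centralizes $\mf m$. Thus, $C$ acts on $M$ through a single one-parameter group $\delta_t=e^{tD}$, where $D=\operatorname{ad}a$ and $\lambda(a)=1$. The least eigenvalue of $D$ on $\mf m'$ is $1$.

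For $g\in N$, define a homeomorphism $f_g$ of $M$ by
$$f_g(m)=m\,u(gm)$$
This is the restriction of $\Psi_*$ to the set of flats $gMC$. It is a bounded distance from the identity. It descends to $M'$, because $\Psi$ centralizes $K$.

For each compact $B\subseteq M$, there is a compact $B'\subseteq M$ such that
\begin{equation}
f_g^{\pm1}\big(m\,\delta_t(B)\big)\subseteq f_g^{\pm1}(m)\,\delta_t(B')\quad\text{for all }m\in M,\ t\in\R.
\end{equation}
To see this, let $g'=gme^{ta}$ and $y\in B$. The flat $g'yC$ passes near $g'$, so its image passes near $g'u(g')c(g')$. As $c(g')$ centralizes $M$, the element $u(g')^{-1}y\,u(g'y)$ is bounded. Applying $\delta_t$ gives (3) for $f_g$, and the same argument applies to $\Psi^{-1}$.

Let $U_0=\ker(D-1)\subseteq\mf m'$. Each nonzero subspace $U\subseteq U_0$ generates a Carnot subgroup $L_U\leq M'$ whose dilations are the $\delta_t$. Call $U$ \emph{preserved} if every $f_g$ permutes the left cosets of $L_U$. In that case, (3) says that $f_g$ is bilipschitz on each coset. The next lemma is a standard argument on boundaries of negatively curved groups; compare \cite{Dy} and \cite{CS}.

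\st{Lemma 3.4(a).}{The space $U_0$ is preserved.}

\pf Let $Y\in U_0$ and $\gamma(s)=f_g^{\pm1}(m\exp sY)$. By (3), an increment of $\gamma$ over time $\epsilon$ lies in $\delta_{\log\epsilon}(B')$. So its components for eigenvalues greater than $1$ are uniformly $o(\epsilon)$. Its component for the eigenvalue $1$ lies in $\epsilon\,e^{(\log\epsilon)(D-1)}B''$, for a fixed ball $B''$.

The latter component is a homomorphism on $M'$. Let $\Delta$ be its increment over an interval of length $r$. Dividing the interval into $k$ parts shows that $e^{-\log(r/k)(D-1)}\Delta\in rB''$ for all $k$. Therefore, $\Delta\in U_0\cap rB''$. So $\gamma$ is a Lipschitz curve tangent to $U_0$, and it lies in a coset of $L_{U_0}$. \epf

Let $U\subseteq U_0$ be a nonzero preserved subspace of least dimension, and let $L=L_U$.

\st{Lemma 3.4(b).}{We have $M'=L$. Hence, $\mf m=\mf z\oplus\mf l$, where $\mf l$ is nonabelian and is generated by a subspace of $\mf g_\lambda$.}

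\pf For $g\in N$ and $l\in L$, we have $f_g(l)\in f_g(1)L$. That is,
\begin{equation}
l^{-1}u(g)L=u(gl)L
\end{equation}
in $M'/L$. The right side is bounded, so by (P1) it does not depend on $l$. It follows that each $u(g)$ normalizes $L$. Since $L$ is invariant under $C$, it is normal in $M'$.

Let $\widehat L\leq M$ be the preimage of $L$. We have also shown that $u$, regarded as a map $N\to M/\widehat L$, is invariant under right multiplication by $\widehat L$. By Lemma 3.2(a), it is invariant under the normal closure of $\widehat L$ in $N$. This closure is normal in $G$ and is not contained in $K$, so its Lie algebra contains a minimal vector $Z$.

Use Lemma 3.1(a) to choose $z\in\exp(\R Z)$ such that $\Psi'=[\Psi,z]$ is exotic. Then $\Psi'$ satisfies Lemma 3.1(b). For $g\in N$, we have
$$(z^{-1}\Psi z)_*(gC)=g\,u(zg)\,C\in g\,u(g)\widehat L\,C=\Psi_*(g\widehat LC)$$
So $M(\Psi')\leq\widehat L$. By our choice of $\Psi$, we must have $\widehat L=M$. \epf

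We recall three results about bilipschitz homeomorphisms $f$ of a nonabelian Carnot group $L$.
\begin{quote}
(C1) Suppose $L$ is not rigid and is not a real or complex Heisenberg group. Then there is a subgroup $1\neq H<L$, generated by a proper subspace of the first layer, such that each $f$ takes the cosets of $H$ to the cosets of $\theta(H)$ for some graded automorphism $\theta$ (Theorem 1.2 of \cite{KMX2}).

(C2) If $L$ is a complex Heisenberg group, then $f$ is holomorphic or antiholomorphic (Section 8 of \cite{KMX1}).

(C3) If $L$ is rigid and $f$ is smooth, then $f$ is affine \cite{CO}.
\end{quote}

\st{Lemma 3.4(c).}{Either $L$ is a real Heisenberg group, or else $L$ is wild and $\Psi_*$ is not smooth.}

\pf Suppose that (C1) applies. As in (4), the $H$-orbit of $u(g)\theta(H)$ in $L/\theta(H)$ is bounded, and so it is a point. Then $H$ and $\theta(H)$ are conjugate. They have the same first layer, so they are equal. Thus, the first layer of $H$ is preserved, contrary to our choice of $U$.

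Suppose that $L$ is a complex Heisenberg group, or that $L$ is rigid and every $f_g$ is smooth. By (C2) or (C3), the projection of $m^{-1}f_g(m)$ to $L/[L,L]$ is a pluriharmonic or an affine function of $m$. It is bounded, so it is constant. A horizontal curve is determined by its initial point and its projection, so $f_g$ is a left translation. Then every line in $U$ is preserved. Since $\dim U\geq2$, this is again a contradiction. \epf

\subsection*{3.5 Proofs of Theorems A, B, and C}

\noindent\textbf{Proof of Theorem C.} If there is an exotic element, then $P_\chi\leq K\neq N$ by Lemma 3.2(b). So $\mf n_\chi\not\subseteq\mf p_\chi$. By Lemma 3.2(c), the nonzero subspace $\mf m\subseteq\mf n_\chi$ centralizes $\mf p_\chi$. \epf

\noindent\textbf{Proof of Theorem B.} The first statement is Lemma 2.1(a). For the converse, note that $\Aut(G)$ is finite dimensional as a subspace of $\QI(G)$, since it is a countable union of compact sets of bounded dimension. So there is an exotic element.

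If $M$ is abelian, we apply Lemma 3.3(a). If $L$ is a real Heisenberg group, we apply Lemma 2.2(a). By Lemma 3.4(c), the only other possibility is that $M\cong\R^k\times L$ with $L$ wild. \epf

\noindent\textbf{Proof of Theorem A.} Suppose that $\QI(G)$ is finite dimensional and contains an exotic element. Every $H^1_\infty(G,\mf a)$ is finite dimensional by Lemma 2.1(a). So Lemmas 3.3(a), 2.2(a), and 3.4(c) produce a $\Psi\in\mathcal S$ such that $\Psi_*$ is not smooth.

The group $\mathcal S$ is arcwise connected and finite dimensional. By a theorem of Gleason--Palais \cite{GP}, any such topological group is the image of a connected Lie group $\widetilde{\mathcal S}$ under a continuous bijective homomorphism. (It is stated in this form in \cite{Hu}.) The group $\widetilde{\mathcal S}$ acts continuously and transitively on $X$, so it preserves a smooth structure on $X$.

The inclusion $G\to\widetilde{\mathcal S}$ has a closed graph, so it is smooth. As $G$ is transitive on $X$, the invariant smooth structure is the usual one. Hence, $\Psi_*$ is smooth, which is a contradiction. \epf

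\section*{4. Two families of examples}

\subsection*{4.1 Wortman's groups}

Let $n\geq3$. A model for $\mathbf{B_n}(\Z[\sqrt2])$ is $G=(\mathbf{U_n}(\R)\times\mathbf{U_n}(\R))\rtimes C$. Here $\mathbf{U_n}$ is the unipotent radical of $\mathbf{B_n}$, and $C$ is the positive diagonal subgroup. An element $c\in C$ conjugates the first factor by $c$ and the second by $c^{-1}$.

Each ray contains at most one root, and the root spaces are lines. The space of a nonsimple root of either factor is a bracket of two other root spaces. The space of a simple root does not commute with that of an adjacent simple root. So Theorem C applies.

We have $\Aut(G)=N\rtimes\Aut(G,C)$, where the second group is the stabilizer of $C$. This stabilizer permutes the simple roots of the two factors, preserving adjacency and commuting with negation. The resulting permutations are generated by the exchange of the factors and the simultaneous reversal of the two Dynkin diagrams. An automorphism that fixes every root scales the $2(n-1)$ simple root spaces by arbitrary nonzero numbers. Therefore,
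$$\QI\big(\mathbf{B_n}(\Z[\sqrt2])\big)\cong\big(\mathbf{\overline B_n}(\R)\times\mathbf{\overline B_n}(\R)\big)\rtimes(\Z/2\Z)^2$$
where $\mathbf{\overline B_n}$ is the upper-triangular subgroup of $\mathbf{PGL_n}$. This is Conjecture D of \cite{Wo}.

\subsection*{4.2 Proof of Theorem D}

\noindent\textbf{The groups.} Let $Q$ be the Heisenberg group, with Lie algebra spanned by $S$, $T$, and $Z=[S,T]$. Grade the enveloping algebra so that $S$ and $T$ have degree $1$, and put
$$R_\gamma=(S^2+T^2)^2+\gamma^2Z^2$$
Let $W$ be the quotient of the enveloping algebra by the span of $R_\gamma$ and all homogeneous elements of degree at least $5$. Let $V$ be the dual $\mf q$-module, and let $\mf n_\gamma=V\rtimes\mf q$. Using $R_\gamma$ to eliminate $S^4$ gives a basis whose structure constants are polynomial in $\gamma$.

Define a derivation $D$ by giving weight $2$ to $S$ and $T$, weight $4$ to $Z$, and weight $9-2j$ to the part of $V$ that is dual to degree $j$. Let
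$$G_\gamma=(N_\gamma\times N_\gamma)\rtimes\R$$
where the generator $a$ of $\R$ acts by $(D,-D)$. This group is triangular and unimodular, and its center is trivial.

For rational $\gamma$, the group $N_\gamma$ and its grading are defined over $\mathbb Q$. The two real embeddings of $\Z[\sqrt2]$ then give an arithmetic lattice in $N_\gamma\times N_\gamma$ that is normalized by $e^{ta}$ for $t=\log(3+2\sqrt2)$. We let $\Gamma_\gamma$ be the resulting lattice in $G_\gamma$.

For $v:N_\gamma\to V$ and $P\in W$, write $v_P=\langle P,v\rangle$. Then for $Y\in\mf q$,
\begin{equation}
(\nabla_Yv)_P=Yv_P-v_{YP}
\end{equation}

\hd{When $\gamma$ is an odd integer.} In the Schr\"odinger representation in which $Z$ acts by $i\tau$, with $\tau>0$, the eigenvalues of $S^2+T^2$ are $-(2k+1)\tau$ for $k\geq0$. So $R_\gamma$ kills a Hermite function. Let $f$ be the real part of the corresponding diagonal matrix coefficient, pulled back to $N_\gamma$. Then $R_\gamma f=0$, and all left-invariant derivatives of $f$ are bounded.

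Define $v$ on the first factor $N_\gamma$ by $v_P=Pf$ for $\deg P\leq4$. Extend it to $G_\gamma$ by $v((n,n')e^{ta})=e^{-tD}v(n)$. This map is bounded for $t\geq0$, and $\nabla v$ vanishes along $a$ and along the second factor.

If $Y$ has weight $\beta$ in the first factor, then $\nabla_Yv=e^{t(\beta-D)}(\nabla_Yv)(n)$. This is zero for $Y\in V$. For $Y\in\mf q$, its components of weight greater than $\beta$ vanish by (5). So $\nabla v$ is bounded for $t\leq0$, and $v$ is a shear field. Different values of $\tau$ give independent classes, so $\QI(\Gamma_\gamma)$ is infinite dimensional by Lemma 2.1(a).

\hd{When $\gamma$ is not an odd integer.} Suppose there is an exotic element, and let $u$ and $\mf m$ be as in Section 3. By symmetry, we may assume that $\mf m$ lies in the first factor.

We claim that $\mf m\subseteq V$. Otherwise, the graded ideal $\mf m$ contains $Z$ and $[Z,V]$. Since $Z^2\neq0$ in $W$, we have $[Z,[Z,V]]\neq0$. So $\mf m$ contains a noncentral element of odd weight. In Lemma 3.4(b), the weight $\lambda$ must then be odd. But then $\mf l\subseteq V$ is abelian, a contradiction.

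Here $\mf c\cap\mf n=0$, so $v=\log u$ is a shear field by Lemma 3.3(a). Let $Y\in\mf n_\gamma$ have weight $\beta$. Apply the definition of a shear field with $g=ne^{ta}$ and $s=\exp(\pm Y)$, and let $t\to-\infty$. We find that the components of weight greater than $\beta$ in
$$v(n\exp\epsilon Y)-\Ad(\exp(-\epsilon Y))v(n)$$
are $o(\epsilon)$ as $\epsilon\to0$. So these components of $\nabla_Yv$ exist and vanish.

Let $f=v_1$ be the component of weight $9$. By (5), $v_P=Pf$ for $\deg P\leq4$, and $R_\gamma f=0$. Also, $Yf=0$ for every $Y\in V$ of weight less than $9$.

Folland--Stein showed that $S^2+T^2\pm i\gamma Z$ is hypoelliptic when $\gamma$ is not an odd integer \cite{FS}. The product $R_\gamma$ of these two operators is then hypoelliptic. By the closed graph theorem, a bounded solution on $Q$ has its derivative at $1$ bounded by a fixed multiple of its supremum. Translating and dilating shows that the solution is constant.

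So $f$ is invariant under $Q$, as well as under the part of $V$ of weight less than $9$. These generate $N_\gamma$, so $f$ is constant. Then $u$ is constant on $N$, and $\Psi$ centralizes $N$. This contradicts Lemma 1.2(b). Hence, $\QI(\Gamma_\gamma)=\Aut(G_\gamma)$. \epf

\end{document}
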